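# Model-sharing Games with Arbitrary Sample Sizes: When Is the Core Non-empty?

Claude

*Autonomous unpublished manuscript*

## Abstract

In the model-sharing game of Donahue and Kleinberg, players with different amounts of data form federating coalitions, each trying to minimize its own expected error. Their existence theorems for uniform and coarse-grained federation allow two sample sizes. They asked whether the core is always non-empty when the sizes are arbitrary.

We answer this question for both methods, and the answers differ. Under uniform federation the core can be empty: we give an example with eight players and four sizes. With two sizes, we construct a partition that is both core stable and individually stable, where previously only individual stability was guaranteed. Under optimal coarse-grained federation the core is non-empty for every list of sample sizes, and a core stable partition can be found in cubic time. This cannot be improved to the strict core, which can be empty with three sizes.

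## 1 Introduction

Picture a group of clinics that each want to estimate the effect of a treatment. They cannot exchange patient records, but any subset of them can average their estimates. Averaging reduces noise, and it adds bias because the clinics serve different populations. Can the clinics always be divided into groups so that no subset would rather break away and federate by itself?

Donahue and Kleinberg (2021a), henceforth DK, model this situation as a hedonic game: a player's cost is its expected error, which depends only on its own coalition. We use the standard notions of stability (Bogomolnaia and Jackson 2002).

- A coalition *blocks* a partition if all of its members strictly prefer it to their current coalitions. A partition with no blocking coalition is *core stable*.
- A coalition *weakly blocks* if all of its members weakly prefer it and at least one does so strictly. A partition with no such coalition is *strictly core stable*.
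- A partition is *individually stable* if no player strictly gains by going alone, or by joining an existing coalition whose members all weakly welcome it.

When players come in two sizes, DK construct an individually stable partition for uniform federation (their Theorem 5.5) and show that it need not be core stable. For optimal coarse-grained federation with two sizes, they construct a strictly core stable partition (their Theorem 6.5). Their conclusion asks whether the core is always non-empty for arbitrary sizes.

**The present work: Existence of core stable partitions.** Our main results are as follows.

| Federation | Two sizes | Arbitrary sizes |
|---|---|---|
| Uniform | A core stable and individually stable partition exists (Theorem 5.1) | The core can be empty (Theorem 5.2) |
| Optimal coarse-grained | The strict core is non-empty (DK) | The core is non-empty (Theorem 6.2), but the strict core can be empty (Example 6.3) |

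DK show that the grand coalition is always core stable under optimal fine-grained federation, so the question is now answered for all three of their methods. We also extend individual stability under uniform federation to arbitrary sizes, provided the smaller players together hold enough data (Proposition 5.3).

### 1.1 Related works

**Model-sharing games:** The closest later work is Donahue and Kleinberg (2021b), on uniform federation with arbitrary sizes. They compute a partition of minimum total weighted error and bound the Price of Anarchy by 9. They also prove that the grand coalition is core stable when every player has at most $\mu_e/\sigma^2$ samples. We know of no earlier result that decides core existence when players lie on both sides of this threshold, under uniform federation, or when there are more than two sizes, under coarse-grained federation.

**Other notions of stability in data sharing:** Chaudhury et al. (2022) use the core as a fairness criterion for one shared model. Hasan (2026) obtains stable partitions through monetary transfers, and Bassily et al. (2026) study coalitions whose members choose privacy levels. The payoffs in these works differ from ours.

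**Consecutive games:** If only intervals of players may form coalitions, the core is non-empty (Greenberg and Weber 1986). The recursion in Section 6 is the guarantee-level algorithm of Demange (2004) for that setting; see also Igarashi and Elkind (2016). Our contribution there is an exchange lemma, which shows that the output also resists coalitions that are not intervals.

## 2 Motivating example

Take uniform federation with $\mu_e=100$ and $\sigma^2=1$, and eight players:

- three *tiny* players with 12 samples each;
- two *medium* players with 31 samples each;
- a *hub* $H$ with $10^5$ samples, and two hubs $H_1,H_2$ with $3\cdot10^5$ samples each.

Call the first five players *small*. A set of small players has type $(i,j)$ if it contains $i$ medium and $j$ tiny players. Table 1 approximates how such a set and one hub value federating together. Higher scores are better, and a hub alone scores 0.

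| Type | $R$ | Hub score $R-R^2-Q$ | Tiny score $2R-0.76$ | Medium score $2R-0.38$ |
|---|---|---|---|---|
| (0,1) | 0.12 | 0.0912 | −0.52 | |
| (0,2) | 0.24 | 0.1536 | −0.28 | |
| (0,3) | 0.36 | 0.1872 | −0.04 | |
| (1,0) | 0.31 | 0.1178 | | 0.24 |
| (1,1) | 0.43 | 0.1346 | 0.10 | 0.48 |
| (1,2) | 0.55 | 0.1226 | 0.34 | 0.72 |
| (1,3) | 0.67 | 0.0818 | 0.58 | 0.96 |
| (2,0) | 0.62 | 0.0434 | | 0.86 |

*Table 1: $R$ and $Q$ are the sum and the sum of squares of $n_i/100$ over the set. The tiny and medium scores apply at $H_1$ and $H_2$; at $H$ they are tripled. Types (2,1), (2,2), (2,3) give the hub −0.0142, −0.1006, −0.2158.*

Small players want as much company as possible, while a hub wants only a moderate amount. This produces a cycle.

1. Suppose $H$ hosts (1,0) and $H_1$ hosts (1,3). Then $H$ blocks by attracting two tiny players.
2. Now $H$ hosts (1,2), and the remaining (1,1) sits at $H_1$. Then $H$ blocks with that pair.
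3. Now $H$ hosts (1,1), and the displaced (1,2) sits at $H_1$. The idle hub $H_2$ blocks by forming (1,3), which returns us to the start up to renaming.

Appendix A.2 shows that every other partition is blocked too.

## 3 Model and assumptions

### 3.1 Model and technical assumptions

We use the mean estimation model of DK. There are $M$ players, and player $j$ has $n_j$ samples. The expected sampling variance is $\mu_e>0$, and the variance of the true means across players is $\sigma^2>0$.

Under *uniform* federation, a coalition uses the sample-weighted average of its members' estimates. Under *optimal coarse-grained* federation, each member mixes that average with its own estimate, using the weight that is best for itself.

Call $x_j=n_j\sigma^2/\mu_e$ the *size* of player $j$. For a non-empty set $C$ of players, write
$$N_C=\sum_{i\in C}x_i,\qquad Q_C=\sum_{i\in C}x_i^2,\qquad m_C=Q_C/N_C .$$
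We write $C+i$ and $C-i$ for adding and removing a player. Our existence results hold for all positive real sizes. Running times count arithmetic operations.

### 3.2 Normative assumptions

Players care only about their own expected error and cannot make payments. We study whether stable partitions exist, and make no claim that they are fair or socially desirable.

## 4 Expected error results

We rely on two formulas from DK, stated here in our normalization.

**Uniform federation** (DK, Corollary 4.3). Player $j\in C$ has error
$$err_j(C)=\sigma^2\bigl(1+\lambda_{x_j}(C)\bigr),\qquad \lambda_x(C)=\frac{1+m_C-2x}{N_C}. \tag{1}$$
In particular, a player alone has error $\sigma^2/x_j$. Two identities follow by direct expansion. For a non-empty set $S$ and $j\notin S$,
$$err_j(\{j\})-err_j(S+j)=\sigma^2\,\frac{N_S-Q_S-(1-1/x_j)N_S^2}{(N_S+x_j)^2}. \tag{2}$$
If a player $i$ of size $y$ joins $C$, then
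$$\lambda_x(C)-\lambda_x(C+i)=\frac{y(1+m_C-2x)}{N_C(N_C+y)}+\frac{y(m_C-y)}{(N_C+y)^2}. \tag{3}$$

**Optimal coarse-grained federation** (DK, Lemma 6.3). Define
$$\varphi(S)=\frac{N_S^2}{N_S+Q_S}=\frac{N_S}{1+m_S},\qquad \varphi(\emptyset)=0 .$$
Taking the reciprocal of their formula gives
$$\frac{\sigma^2}{err_j(C)}=x_j+\frac{\varphi(C-j)}{1+\varphi(C-j)}. \tag{4}$$
So each player $j$ maximizes $\varphi(C-j)$, and all players rank sets of partners in the same way.

## 5 Uniform federation: coalition formation

Proofs for this section are in Appendix A.

### 5.1 Small & large player case

**Theorem 5.1.** *Under uniform federation with at most two distinct sample sizes, some partition is both core stable and individually stable. It can be computed in $O(M^2)$ time.*

The construction starts from the coalition used by DK, which contains all small players and as many large players as are willing to stay. The small players may do better by dropping a few of their number to make room for another large player. The danger is that the dropped players then lure large players away. The key step, Lemma A.2, shows that whenever this exchange is profitable, the dropped players are too few to do so.

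### 5.2 Players have arbitrary numbers of samples

**Theorem 5.2.** *Under uniform federation with $\mu_e=100$, $\sigma^2=1$ and sample sizes*
$$12,\ 12,\ 12,\ 31,\ 31,\ 10^5,\ 3\cdot10^5,\ 3\cdot10^5,$$
*no partition is core stable.*

Blocking is defined by strict inequalities and there are finitely many partitions. The core therefore stays empty under all sufficiently small changes to the parameters.

For individual stability, a moderate total amount of data is enough.

**Proposition 5.3.** *Under uniform federation, suppose that the players with $n_j\le\mu_e/\sigma^2$ together hold at least $3\mu_e/\sigma^2$ samples. Group these players. Then add the others in increasing order of size, for as long as each newcomer weakly prefers joining to being alone, and leave the rest alone. The resulting partition is individually stable.*

This is the partition that Donahue and Kleinberg (2021b) prove minimizes total weighted error. They show that it can fail to be individually stable in general.

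## 6 Coarse-grained federation

Proofs omitted from this section are in Appendix B. Say that a player $z\notin S$ *helps* $S$ if $\varphi(S+z)\ge\varphi(S)$.

**Lemma 6.1.** *A player helps every set that contains no smaller player. Moreover, let $B$ be non-empty and let $y,z\notin B$ be distinct players, with $y$ at least as large as $z$ and as every member of $B$.*

*(a) If $z$ helps $B$, then $z$ helps $B-j+y$ for every $j\in B$.*

*(b) If $z$ does not help $B$, then $\varphi(B)>\varphi(B+y)$, and $\varphi(B-j+z)\ge\varphi(B-j+y)$ for every $j\in B$.*

Informally, if a coalition skips over a player $z$, then it can either add $z$ or substitute $z$ for its largest member, and no remaining member is harmed.

**Theorem 6.2.** *Under optimal coarse-grained federation, the core is non-empty for all sample sizes. A core stable partition, whose coalitions are intervals in the order of size, can be computed in $O(M^3)$ time.*

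*Proof.* Number the players so that $x_1\le\dots\le x_M$. For $k=M,\dots,1$ in turn, call an interval $I=[k,l]$ *admissible* if $\varphi(I-j)\ge g_j$ for all $j\in I-k$. The singleton $\{k\}$ is admissible. Let $I_k$ be an admissible interval starting at $k$ that maximizes $\varphi(I-k)$, and let $g_k$ be this maximum.

Form the coalition $I_1$, then the coalition $I_k$ for the first player $k$ not yet placed, and so on. Every player $j$ receives value at least $g_j$. With prefix sums, the computation takes $O(M^3)$ time.

Player $k$ helps every set of later players. Hence $I_{k+1}+k$ is admissible, and $g_k\ge\varphi(I_{k+1})\ge g_{k+1}$. So $g_1\ge\dots\ge g_M$.

Call a set $D$ with first player $k$ *violating* if
$$\varphi(D-k)>g_k\qquad\text{and}\qquad\varphi(D-j)\ge g_j\ \text{ for all } j\in D-k .$$
Every blocking coalition is violating, so it suffices to show that no violating set exists. Suppose one does. Choose $D$ with its last player $y$ as early as possible and, subject to that, with as many members as possible.

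By the definition of $g_k$, the set $D$ is not an interval. So there is a player $z\notin D$ with $k<z<y$, and
$$\varphi(D)\ge\varphi(D-k)>g_k\ge g_z .$$
Let $B=D-y$.

Suppose $z$ helps $B$. By Lemma 6.1(a), no member of $D$ loses in $D+z$, and $z$ receives $\varphi(D)>g_z$. So $D+z$ is violating, with the same last player and more members.

Suppose instead that $z$ does not help $B$. By Lemma 6.1(b), no member of $B$ does worse in $B+z$ than in $D$, and $z$ receives $\varphi(B)>\varphi(D)>g_z$. So $B+z$ is violating, with an earlier last player.

Both cases contradict the choice of $D$. ∎

The strict core stability that DK obtain for two sizes does not extend even to three.

**Example 6.3.** *Under optimal coarse-grained federation with $\mu_e=20$, $\sigma^2=99$ and sample sizes $1,1,1,30,30,300$, no partition is strictly core stable.*

## 7 Conclusions and future directions

Whether a core stable partition exists depends on the method of federation. When each coalition uses a single model, existence is guaranteed for two sample sizes and can fail for four. Giving each player one personal mixing weight restores existence for all sizes.

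Two questions about uniform federation remain open. We do not know whether the core can be empty with exactly three sizes. We also have not proved that an individually stable partition always exists. By Theorem 5.1 and Proposition 5.3, a counterexample would need at least three sizes, and its players at or below the threshold $\mu_e/\sigma^2$ would hold fewer than $3\mu_e/\sigma^2$ samples in total.

## A Supporting proofs for uniform federation

### A.1 Proof of Theorem 5.1

If all sizes are at least 1, then by (2) nobody gains from any coalition. Leaving every player alone is then stable in both senses. If all sizes are at most 1, the grand coalition is core stable (DK, Corollary 5.2 and Theorem 5.4). It is then also individually stable, since the only available move is to go alone.

So assume there are $S\ge1$ small players of size $a<1$ and $L\ge1$ large players of size $b>1$. Let $\pi(s,\ell)$ denote a coalition with $s$ small and $\ell$ large players. Put
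$$\varepsilon=\frac{b-1}{1-a},\qquad u=u_s=\frac{sa}{b},\qquad t=u+\ell,\qquad c(u,\ell)=\frac1t+\frac{\ell(1+\varepsilon)}{t^2}.$$
By (1),
$$\lambda_a=\frac{1-a}{b}\,c(u,\ell),\qquad \lambda_b=\frac{1-a}{b}\Bigl(c(u,\ell)-\frac{2(1+\varepsilon)}{t}\Bigr).$$
A large player alone has $\lambda_b=-\varepsilon(1-a)/b$. Thus small players minimize $c$, and for $\ell\ge1$ the large players weakly prefer the coalition to being alone exactly when
$$\ell(1+\varepsilon)\le h(t):=(1+2\varepsilon)t-\varepsilon t^2 .$$
In terms of $u$, this condition reads
$$u^2-\bigl(1/\varepsilon-2(\ell-1)\bigr)u+\ell(\ell-1)\le0. \tag{5}$$

Call $(u,\ell)$, or the corresponding coalition, *feasible* if $\ell=0$ or (5) holds. For $\ell\ge1$, the feasible values $u\ge0$ form an interval $[p_\ell,P_\ell]$, possibly empty. These intervals shrink as $\ell$ grows, and $p_1=0$. When the interval is non-empty,
$$p_\ell P_\ell=\ell(\ell-1),\qquad p_\ell+P_\ell=1/\varepsilon-2(\ell-1). \tag{6}$$

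The next lemma collects monotonicity facts similar to those in DK's appendix.

**Lemma A.1.**

*(i) $c(u,\ell)$ is strictly decreasing in $u$.*

*(ii) If $u>0$, $\ell\ge1$ and $(u,\ell)$ is feasible, then $(u,\ell-1)$ is feasible and $c(u,\ell)\le c(u,\ell-1)$.*

*(iii) If $1\le s'\le s$ and $1\le\ell\le\ell'$, then small and large players cannot both strictly prefer $\pi(s',\ell')$ to $\pi(s,\ell)$.*

*(iv) A large member of a coalition is strictly harmed when another large player joins.*

*Proof.* Part (i) is immediate. For (ii), feasibility follows from the nesting of the intervals. Also,
$$(t-1)^2\bigl(c(u,\ell-1)-c(u,\ell)\bigr)=\frac{\ell(1+\varepsilon)(2t-1)-t-\varepsilon t^2}{t^2}.$$
This is non-negative, because feasibility gives $t+\varepsilon t^2\le(1+\varepsilon)(2t-\ell)\le(1+\varepsilon)\ell(2t-1)$.

For (iii), let $m$ and $m'$ be the values of $m_C$ for $\pi(s,\ell)$ and $\pi(s',\ell')$, so that $m'\ge m$. The difference $\lambda_x(\pi(s',\ell'))-\lambda_x(\pi(s,\ell))$ is affine in $x$. It is non-negative at $x=(1+m)/2$, which lies in $(a,b)$. So it cannot be negative at both $a$ and $b$.

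Part (iv) is (3) with $x=y=b$, using $m_C\le b$ and $b>1$. ∎

By (i) and (ii), every member of a feasible coalition weakly prefers it to being alone.

**Lemma A.2.** *Let $\ell\ge1$, and suppose $[p,P]=[p_\ell,P_\ell]$ is non-empty. Let $u_0>P$, and let $(u,\ell')$ be feasible with $\ell'\ge\ell$. If $c(u,\ell')<c(u_0,\ell-1)$, then $u_0-u<p$.*

*Proof.* In this proof let $t=P+\ell$, the larger root of $h(t)=\ell(1+\varepsilon)$. Substituting this equation into $c$ gives
$$c(u_0,\ell-1)<c(P,\ell-1)=\frac{2}{t-1}-\varepsilon. \tag{7}$$
From (6) we also have $1+2\varepsilon=\varepsilon(P+p+2\ell)$.

*Step 1: $\ell'=\ell$.* Suppose $\ell'>\ell$, and let $t'=P_{\ell'}+\ell'$. This is the larger root of $h(t')=\ell'(1+\varepsilon)$, so $t'<t$. Then
$$1+\varepsilon\le h(t')-h(t)=(t-t')\bigl(\varepsilon(t+t')-1-2\varepsilon\bigr).$$
The last factor is less than $\varepsilon(P-p)\le1$, so $t'<t-1$. Hence
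$$c(u,\ell')\ge c(P_{\ell'},\ell')=\frac{2(1+\varepsilon)}{t'}-\varepsilon>\frac2{t-1}-\varepsilon .$$
With (7), this contradicts the hypothesis.

*Step 2: we show that*
$$c(P-p,\ell)\ge c(P,\ell-1). \tag{8}$$
Let $v=t-p$. Then $h(v)-h(t)=\varepsilon p(P-2p)$, so
$$c(P-p,\ell)=\frac{v+h(t)}{v^2}=\frac{2(1+\varepsilon)}{v}-\varepsilon-\frac{\varepsilon p(P-2p)}{v^2}.$$
Comparing with (7), inequality (8) is equivalent to
$$\frac{2v}{t-1}\,W\ge p(P-2p),\qquad W:=\frac{(1+\varepsilon)(t-1)-v}{\varepsilon}.$$
By (6), $W=(\ell-1)^2+p(p+2\ell-3)$. If $\ell=1$, both sides vanish. If $\ell\ge2$, then $W>0$, and there are three cases.

- If $P\le2p$, the right side is not positive.
- If $p\le1$, then $v\ge t-1$. The left side is at least $2(\ell-1)^2\ge\ell(\ell-1)=pP$.
- If $1<p<P/2$, then $2v>t-1$. The left side is at least $W\ge(\ell-1)^2+2(\ell-1)\ge pP$.

*Step 3.* Suppose $u_0\ge u+p$. We show that $c(u_0,\ell-1)\le c(u,\ell)$, which contradicts the hypothesis. If $u\le P-p$, this follows from (7), (8) and Lemma A.1(i).

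Otherwise, consider $E=1/c$. For $w>0$ and $k\ge0$,
$$E(w,k)=w-k\varepsilon+\frac{k^2(1+\varepsilon)^2}{w+k(2+\varepsilon)},\qquad \frac{\partial E}{\partial w}=1-\Bigl(\frac{k(1+\varepsilon)}{w+k(2+\varepsilon)}\Bigr)^2 .$$
The derivative is non-decreasing in $w$ and decreasing in $k$. Therefore $E(w+p,\ell-1)-E(w,\ell)$ is non-decreasing in $w$. By (8) it is non-negative at $w=P-p$, and hence at $w=u$. So $E(u_0,\ell-1)\ge E(u+p,\ell-1)\ge E(u,\ell)$, as required. ∎

**The construction.** Let $\ell^*$ be the largest $\ell\le L$ for which $\pi(S,\ell)$ is feasible, and put $\bar L=\max(\ell^*,L-\ell^*)$. Among the feasible coalitions with $1\le s\le S$ and $\ell\le\bar L$, choose $T=\pi(s,\ell)$ to minimize $c$. Break ties in favor of $\pi(S,\ell^*)$.

*Case 1: $T=\pi(S,\ell^*)$.* Form $T$ and leave the other large players alone.

*Case 2: otherwise.* By Lemma A.1(i) and (ii), no feasible coalition with at most $\ell^*$ large players beats $\pi(S,\ell^*)$. So $\ell^*<\ell\le L-\ell^*$.

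Then $\pi(s,\ell^*+1)$ is feasible and $\pi(S,\ell^*+1)$ is not. Hence $s<S$ and $u_S>P_{\ell^*+1}$. Lemma A.2, applied with $\ell^*+1$ in place of $\ell$, gives
$$u_{S-s}<p_{\ell^*+1}. \tag{9}$$
Let $k$ be the largest integer for which $T'=\pi(S-s,k)$ is feasible. By (9), $1\le k\le\ell^*\le L-\ell$. So we can form both $T$ and $T'$, and leave the other large players alone.

The coalition $T'$ minimizes $c$ among all feasible $\pi(s',\ell')$ with $1\le s'\le S-s$. Indeed, (9) forces $\ell'\le\ell^*$. If $\ell'\ge1$, then
$$p_{\ell'}\le u_{s'}\le u_{S-s}<P_{\ell^*+1}\le P_{\ell'},$$
so $\pi(S-s,\ell')$ is feasible. In all cases $\ell'\le k$, and Lemma A.1(i) and (ii) give the claim.

The construction examines $O(M^2)$ coalitions.

**Core stability.** Every player is at least as well off as when alone. A blocking coalition $\pi(s',\ell')$ must therefore be feasible, and it must contain a small player. By the optimality of $T'$, it contains a small player of $T$.

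The choice of $T$ now forces $\ell'>\bar L\ge\ell$. Only $L-\ell\le\bar L$ large players lie outside $T$, so the blocking coalition also contains a large player of $T$.

Finally, $s'\le s$. Otherwise $\pi(s',\ell)$ would be feasible and better for small players than $T$. This contradicts Lemma A.1(iii).

**Individual stability.** Nobody gains by going alone. By Lemma A.1(iv), a large player is rejected by every coalition that contains a large player. The only other possible destination for it is $T=\pi(S,0)$ in Case 1, and then $\pi(S,1)$ is infeasible.

An accepted move by a small player creates a feasible coalition with at most $\bar L$ large players. By the choice of $T$, this cannot benefit a member of $T$. A member of $T'$ cannot be accepted by $T$, because $\pi(s+1,\ell)$ would then be feasible and better than $T$. By the optimality of $T'$, it cannot gain by joining a lone large player. ∎

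### A.2 Proof of Theorem 5.2

We use the terminology of Section 2. The sizes are $0.12$, $0.31$, $1000$ and $3000$.

**Accuracy of Table 1.** Give a small player the score $3000(2-err)$. Give a hub of size $b$ the score $b^2(1/b-err)$. Each player prefers a higher score.

Suppose one hub hosts a set of small players whose sizes have sum $R$ and sum of squares $Q$. By (1) and (2), the scores of a small member of size $x$ and of the hub are
$$\frac{3000}{b}\cdot\frac{b^2}{(b+R)^2}\Bigl(2R+2x-1+\frac{R^2+2xR-R-Q}{b}\Bigr)$$
and
$$\frac{b^2}{(b+R)^2}\Bigl(R-R^2-Q+\frac{R^2}{b}\Bigr).$$
Here $R<1$ and $1-b^2/(b+R)^2\le2/b$. Also $|2R+2x-1|\le2$, $|R^2+2xR-R-Q|\le1$ and $|R-R^2-Q|\le1/4$.

So Table 1 is accurate to within $0.015$ for small players and $0.0015$ for hubs. Every comparison below has a margin of at least $0.08$ for small players and $0.0048$ for hubs.

**Reductions.** Suppose a partition is core stable. No coalition contains two hubs, since the smaller one would have error at least $1/4$ and would prefer to be alone. No hub hosts type (2,1), (2,2) or (2,3), since its score would be negative.

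In a coalition without a hub, a member of size $x$ has $2-err=(N+2x-m-1)/N$. For a tiny member, $N+2x-m\le0.98$: either $N\le0.86$ and $m\ge0.12$, or $N=0.98$ and $m>0.24$. So its score is at most $-60$.

A hubless coalition with three or more members contains a tiny player and leaves some hub alone, and those two players block. Hence hubless coalitions have at most two members. A medium player in such a coalition has $N+2x-m\le0.93$, so its score is also below $-60$. Thus every player without a hub scores less than in any entry of Table 1, tripled or not.

**Cases.** We distinguish cases by the set that $H$ hosts.

1. *Nothing, (0,1) or (1,0).* Then $H$ scores at most $0.1178$, tiny players at most $0.58$, and medium players at most $0.96$. So $H$ blocks with a set of type (1,2), where the scores are $0.1226$, $1.02$ and $2.16$.

2. *(1,2).* The remaining tiny and medium players score at most $0.10$ and $0.48$. They block with $H$, scoring $0.30$ and $1.44$, while $H$ rises from $0.1226$ to $0.1346$.

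3. *(1,3).* The remaining medium player scores at most $0.24$. It blocks with $H$, scoring $0.72$, while $H$ rises from $0.0818$ to $0.1178$.

4. *(2,0).* All tiny players have negative scores, and $H$ blocks with a set of type (1,3). The tiny players score $1.74$, the medium player rises from $2.58$ to $2.88$, and $H$ rises from $0.0434$ to $0.0818$.

5. *(1,1).* The tiny player at $H$ scores $0.30$. The three small players elsewhere score at most $0.34$ (tiny) and $0.72$ (medium).
   - If $H_1$ or $H_2$ is alone, it blocks with all tiny players and the medium player not at $H$. The scores are $0.0818$, $0.58$ and $0.96$.
   - Otherwise, one of $H_1,H_2$ hosts exactly one player and scores at most $0.1178$. The three small players not at $H$ are not all together, so they score at most $0.10$ (tiny) and $0.48$ (medium). That hub blocks with all three, and the scores are $0.1226$, $0.34$ and $0.72$.

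6. *(0,2) or (0,3).* The tiny players at $H$ score $-0.84$ or $-0.12$, respectively.
   - If one of $H_1,H_2$ hosts no medium player, it is alone or hosts the single remaining tiny player. It blocks by adding the tiny players from $H$. They rise to at least $-0.28$ or $-0.04$, respectively. The hub gains, as does any player it already hosts.
   - Otherwise, one of $H_1,H_2$ hosts exactly (1,0). It blocks by adding a tiny player from $H$. The scores become $0.1346$, $0.10$ and $0.48$, which is an improvement for all three.

Every case gives a blocking coalition, a contradiction. ∎

### A.3 Proof of Proposition 5.3

Let $C$ be the coalition that is built, so $N_C\ge3$. We first show that $m_C\le1$. This is clear if all members have size at most 1.

Otherwise, let $b>1$ be the size of the last player added. Put $\theta=1-1/b$ and $R=N_C-b\ge3$. By (2), $Q_C-b^2\le R-\theta R^2$. Hence $\theta\le1/R\le1/3$, so $b\le3/2\le R$. It follows that
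$$Q_C\le b^2+R-\theta b^2=N_C .$$

*Nobody prefers to be alone.* A member of size $x\le1$ has
$$\lambda_x(C)\le\tfrac23(1-x)\le1/x-1. \tag{10}$$
On $[1,b]$, the function $\lambda_x(C)-(1/x-1)$ has derivative $1/x^2-2/N_C$. This is non-negative, because $2b^2\le b+3\le N_C$. The function is at most 0 at $x=b$, and so at most 0 for every member of size above 1.

*No outsider gains by joining $C$.* The numerator in (2) decreases in $x_j$, and it is negative for the first player who declined.

*Nobody gains by joining an outsider.* Outsiders have size $y>1$. By (2), a player of size above 1 does worse with such a partner than alone.

For a player of size $x\le1$, put $w=1/(x+y)<1/(1+x)$. Its value of $\lambda_x$ in the pair is
$$f(w)=1+(1-4x)w+2x^2w^2 .$$
If $x\le1/3$, then $f(w)\ge2/3$. If $x\ge1/3$, then $f'\le(1-3x)/(1+x)\le0$ on $[0,1/(1+x)]$, so
$$f(w)\ge\frac{(1-x)(2+x)}{(1+x)^2}\ge\tfrac34(1-x).$$
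In both cases $f(w)\ge\lambda_x(C)$ by (10). ∎

## B Supporting proofs for coarse-grained federation

### B.1 Proof of Lemma 6.1

We use the same letter for a player and its size. Every player helps the empty set. For a non-empty set $S$ with statistics $N,Q,m$,
$$(N+z)^2(N+Q)-N^2(N+Q+z+z^2)=zN^2\,\Gamma_z(S),$$
where
$$\Gamma_z(S):=1+2m+\frac{z}{\varphi(S)}-z .$$
So $z$ helps $S$ exactly when $\Gamma_z(S)\ge0$. If $S$ contains no player smaller than $z$, then $m\ge z$ and this inequality holds. From now on, $N,Q,m$ refer to $B$.

*(a)* Let $B'=B-j+y$, with statistics $N',m'$. Put $d=y-j\ge0$. Then $N'=N+d$, and
$$m'-m=\frac{d(y+j-m)}{N'}\ge0 .$$
Let $q=z-1-2m$. If $q\le0$, then $\Gamma_z(B')\ge0$ at once. Otherwise, the hypothesis gives $z/\varphi(B)\ge q$. Also
$$\frac1{\varphi(B')}=\frac{1+m'}{N'}\ge\frac{N}{N'}\cdot\frac1{\varphi(B)} .$$
Therefore
$$\Gamma_z(B')\ge2(m'-m)-q+q\,\frac{N}{N'}=\frac{d\,(2y+2j+1-z)}{N'}\ge0 .$$

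*(b)* The condition $\Gamma_z(B)<0$ says that
$$z(N^2-N-Q)>N(N+2Q). \tag{11}$$
This remains true when $z$ is replaced by $y\ge z$. Hence $\varphi(B+y)<\varphi(B)$.

Let $r$ and $q$ be the sum and the sum of squares of the sizes in $B-j$. Then
$$0<N^2-N-Q=(r^2-r-q)+j(2r-1).$$
This forces $2r>1$, since otherwise neither term is positive. As $r^2-r-q\le r(2r-1)$, we obtain $N^2-N-Q\le N(2r-1)$. So (11) gives
$$z(2r-1)>N+2Q\ge r+2q .$$
Adding a player of size $w$ to $B-j$ gives the value $(r+w)^2/(r+q+w+w^2)$. Its derivative in $w$ has the sign of $r+2q-w(2r-1)$, which is negative for all $w\ge z$. Hence $\varphi(B-j+z)\ge\varphi(B-j+y)$. ∎

### B.2 Proof of Example 6.3

We name players by their numbers of samples. Here
$$\varphi(S)=\frac{(\sum_{i\in S} n_i)^2}{\frac{20}{99}\sum_{i\in S} n_i+\sum_{i\in S} n_i^2}.$$
This gives
$$\varphi(1,1)\approx1.664,\qquad \varphi(30,30)\approx1.987,\qquad \varphi(1,1,30,30)\approx2.118,$$
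and the exact tie
$$\varphi(1,1,1,30)=\varphi(30,300)=\tfrac{3267}{2729}\approx1.197 .$$

Consider a player with one sample. If its partners include the 300, its value is below $362^2/300^2<1.46$. If they include exactly one 30 and not the 300, its value is below $32^2/30^2<1.14$. With at most one partner, its value is below 1.

So unless $\{1,1,1\}$ blocks, one of the following two cases holds.

*Case 1: $\{1,1,1\}$ is a coalition.* Each 30 has value at most $\varphi(30,300)$. Then $\{1,1,1,30,30\}$ weakly blocks: the 30s do not lose, and the 1s strictly gain.

*Case 2: some coalition consists of both 30s and at least one 1.* Adding 1s always helps, by Lemma 6.1. So each 30 has value at most $\varphi(1,1,1,30)$, and the 300 has value at most $\varphi(1,1)$. Then $\{30,30,300\}$ weakly blocks: the 30s do not lose, and the 300 strictly gains.

Hence no partition is strictly core stable. ∎
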